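\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\st}{\xi_{\mathrm{st}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title{The lens space realization problem for Legendrian surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which contact lens spaces are obtained by Legendrian surgery on a knot in the standard contact 3-sphere. They form two families. One comes from unknots and torus knots. The other consists of the universally tight $L(p,q)$ with $p$ dividing $q^2+q+1$. We also classify the knot traces that are symplectic fillings of lens spaces. The answer disproves two conjectures of Etnyre and Roy, the smallest counterexample being $L(39,16)$.
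\end{abstract}
\maketitle

\section{Introduction}

A basic way to study a 3-manifold is to ask how small a 4-manifold with that boundary can be. For lens spaces, this question has a smooth version and a symplectic version. Aceto-McCoy-Park \cite{AMP} decided when the canonical plumbing has the least second Betti number $b_2$ among smooth negative-definite fillings (see also \cite{FP}), and Fung \cite{Fung} decided the same for symplectic fillings. At the opposite extreme, Lisca determined when $b_2=0$ is possible, both smoothly \cite{Lisca07} and symplectically \cite{Lisca08}. The next case is that of a filling built from the 4-ball and a single 2-handle. In the smooth category this is the lens space realization problem, solved by Greene \cite{Greene13}. In this paper, we solve it in the symplectic category.

We take $L(p,q)$, with $p>q\ge1$, to be $-p/q$-surgery on the unknot. Let $p/q=[a_1,\dots,a_l]^-$, with all $a_i\ge2$, be the Hirzebruch-Jung expansion, and let $X(p,q)$ be the linear plumbing with weights $-a_1,\dots,-a_l$. By Giroux and Honda \cite{Giroux,Honda}, every tight contact structure on $L(p,q)$ is obtained by Legendrian surgery on a chain of unknots $U_1,\dots,U_l$, where $U_i$ is stabilized $a_i-2$ times. We call a chain \textit{consistent} if all of its stabilizations have the same sign. The consistent chains give the universally tight structure $\st$, which is unique up to contactomorphism. All other chains give virtually overtwisted structures. A \textit{Wahl chain} is the chain of $L(m^2,md-1)$ for some coprime $0<d<m$. We write $\Tr_N(K)$ for the \textit{trace} obtained by attaching an $N$-framed 2-handle to $B^4$ along a knot $K$.

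Etnyre and Roy \cite[\S1.1]{ER} asked which contact lens spaces arise from Legendrian surgery on one knot in the standard contact $S^3$. (Geiges and Onaran \cite{GO} had studied the version in which $S^3$ may be overtwisted.) They found three sources: unknots, negative torus knots, and a one-parameter family of knots producing $L(3n^2+3n+1,3n+1)$. They conjectured that these account for all such contact lens spaces, and also for all traces of such surgeries. We show that a two-parameter family is missing from this list, and that nothing else is.

To state the main theorem, we define two families of contact lens spaces, both considered up to contactomorphism.
\begin{itemize}
\item[$\mathcal A$:] those given by a Legendrian chain $U_1,\dots,U_l$ for which $U_2,\dots,U_l$ is either empty or a consistent Wahl chain. There is no condition on $U_1$.
\item[$\mathcal B$:] those of the form $(L(p,q),\st)$ with $q^2+q+1\equiv0\pmod p$.
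\end{itemize}

\begin{thm}\label{thm:main}
Let $\xi$ be a contact structure on $L=L(p,q)$. The following are equivalent:
\begin{enumerate}[label=(\roman*), font=\upshape]
\item\label{it:leg} $(L,\xi)$ is obtained by Legendrian surgery on a knot in the standard contact $S^3$;
\item\label{it:trace} some symplectic filling of $(L,\xi)$ is diffeomorphic to the trace of a knot;
\item\label{it:list} $(L,\xi)$ belongs to $\mathcal A\cup\mathcal B$.
\end{enumerate}
\end{thm}

We also identify the 4-manifolds. The fiber surface $F$ of the right-handed trefoil is a plumbing of two positive Hopf bands. Orient their cores $x,y$ so that the Seifert form takes the value $-(r^2+rs+s^2)$ on $rx+sy$. For coprime $r,s\ge1$, let $K_{r,s}$ be the simple closed curve on $F$ in the class $rx+sy$. Up to mirroring, these are Berge's knots of type VII \cite{Berge}.

\begin{thm}\label{thm:traces}
Suppose that $\Tr_N(K)$ is a symplectic filling of a contact structure on $L(p,q)$. Then $N=-p$, and $\Tr_{-p}(K)$ is diffeomorphic to $\Tr_{-p}(K_0)$, where one of the following holds:
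\begin{enumerate}[label=(\alph*), font=\upshape]
\item $K_0$ is the unknot;
\item $K_0$ is a negative torus knot $T_{m,-n}$ with $2\le m<n$, and $p=mn+1$;
\item $K_0=K_{r,s}$, and $p=r^2+rs+s^2$.
\end{enumerate}
The knots $K$ and $K_0$ have the same knot Floer homology, and they are isotopic if $K$ is doubly primitive with surface slope $-p$. Conversely, in each of the three cases, $K_0$ has a Legendrian representative with $\tb=1-p$.
\end{thm}

\begin{rem}
As in Greene's theorem, we do not determine the isotopy class of $K$ unconditionally. If the Berge conjecture holds, then (a), (b) and (c) are exactly the knot types with a Legendrian surgery to a lens space.
\end{rem}

The list of Etnyre and Roy contains the surgery on $K_{r,s}$ only when $\min(r,s)=1$ or $|r-s|=1$:

\begin{cor}\label{cor:counter}
Let $r\ge2$ and $s\ge r+2$ be coprime, let $p=r^2+rs+s^2$, and let $qs\equiv r\pmod p$. Then $(L(p,q),\st)$ is obtained by Legendrian surgery on a knot, but $L(p,q)$ is not on the list of Etnyre and Roy. In particular, both of their conjectures are false.
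\end{cor}

The proof of Corollary~\ref{cor:counter} is given at the end of Section~\ref{sec:main}.

\begin{rem}
The smallest example is $L(39,16)$, with $(r,s)=(2,5)$. Here the Legendrian knot is easy to draw. Let $h=h_1h_2h_3h_4$ be the product of the standard generators of the 5-strand braid group. Then $K_{2,5}$ is the mirror of the closure of $h^7h_1^2$, and this braid is conjugate to $h^5\cdot h\cdot(h_1h_2h_3)\cdot(h_3h_2h_1)$. Represent the first factor by five parallel copies of the standard Legendrian unknot, and each other factor by a zigzag. The resulting front has $30$ negative crossings and $16$ cusps, so $\tb=-38$.
\end{rem}

\subsection*{Applications}

Theorem~\ref{thm:traces} decides when a lens space slope of a Berge knot lies below its maximal Thurston-Bennequin number $\overline{\tb}$.

\begin{cor}
Let $K$ be doubly primitive with surface slope $-p\le-2$. Then $\Tr_{-p}(K)$ admits a Stein structure if and only if $\overline{\tb}(K)>-p$, and this happens exactly when $(K,p)$ is listed in Theorem~\ref{thm:traces}.
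\end{cor}

\begin{proof}
If $\overline{\tb}(K)>-p$, we can stabilize to reach $\tb=1-p$, so the trace is Stein. If the trace is Stein, then $(K,p)$ is listed in Theorem~\ref{thm:traces}, and every listed pair satisfies $\overline{\tb}(K)>-p$.
\end{proof}

Theorem~\ref{thm:main} also identifies the tight lens spaces whose contact $(\pm1)$-surgery number \cite{EKO} equals one.

\begin{cor}
A tight lens space is obtained by contact $(+1)$-surgery or contact $(-1)$-surgery on a knot in the standard contact $S^3$ if and only if it belongs to $\mathcal A\cup\mathcal B$.
\end{cor}

\begin{proof}
It suffices to rule out contact $(+1)$-surgery. Such a surgery is undone by a Legendrian surgery \cite{DG}. Attaching the corresponding handle to the Stein manifold $X(p,q)$ would give a Stein filling of $S^3$ with Euler characteristic $l+2$. But the only Stein filling of $S^3$ is $B^4$ \cite{Eliashberg90}.
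\end{proof}

For links, the least $b_2$ of a symplectic filling is a lower bound for the number of components in a Legendrian surgery diagram. In particular, the chain is a shortest diagram for $(L(p,q),\st)$ whenever it avoids the forbidden configurations of \cite{Fung}. The smooth analogue of this number is studied in \cite{GK}. Our results answer the case $b_2=1$ of the following question.

\begin{ques}
Which simply connected symplectic fillings of lens spaces are traces of Legendrian surgeries on links?
\end{ques}

\subsection*{Proof outline for Theorem~\ref{thm:main}}

The implication \ref{it:leg}$\Rightarrow$\ref{it:trace} is immediate. A filling of $\st$ with $b_2=1$ is built from $S^1\times B^3$ by attaching two 2-handles along curves on Heegaard tori. It comes with three integers: the winding numbers $r,s$ of the two curves, and their intersection number $\delta$. For \ref{it:trace}$\Rightarrow$\ref{it:list}, we compute the vector to which Greene's changemaker theorem applies, and find that it can be a changemaker only if one of $r,s,\delta$ equals $1$. The main construction, used for \ref{it:list}$\Rightarrow$\ref{it:leg}, concerns the case $\delta=1$, where in general neither 2-handle cancels the 1-handle. We thread a standard Legendrian unknot through the two curves, so that contact $(+1)$-surgery on it turns the Heegaard tori into pages of a genus one open book. The two 2-handles then become the two Dehn twists in the monodromy of the trefoil.

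\subsection*{Structure of the article}

Section~\ref{sec:lisca} collects the classification results for fillings that we use. In Section~\ref{sec:knots}, we construct the Legendrian knots. Section~\ref{sec:dual} contains the lattice obstructions. In Section~\ref{sec:main}, we prove Theorems~\ref{thm:main} and \ref{thm:traces} and Corollary~\ref{cor:counter}.

\subsection*{Notations}

Diffeomorphisms preserve orientation unless stated otherwise. A symplectic filling is \textit{minimal} if it is not a blowup. The \textit{surface framing} of a curve on a surface is the framing given by a push-off inside that surface.

\section{Lisca's construction}\label{sec:lisca}

\subsection{The classification of fillings}

A \textit{zero tuple} is a tuple $\n=(n_1,\dots,n_k)$ obtained from $(0)$ by a sequence of moves of the two kinds
$$(\dots,n_i,n_{i+1},\dots)\to(\dots,n_i+1,1,n_{i+1}+1,\dots),\qquad(\dots,n_k)\to(\dots,n_k+1,1).$$
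Following \cite{Fung}, we call them \textit{middle blowups} and \textit{end blowups}. Write $p/(p-q)=[b_1,\dots,b_k]^-$, and let $Z_{p,q}$ be the set of zero tuples of length $k$ with $n_i\le b_i$ for all $i$. Surgery on a chain of unknots with framings $n_1,\dots,n_k$ gives $S^1\times S^2$. Lisca's manifold $W_{p,q}(\n)$ is obtained from $S^1\times B^3$ by attaching, for each $i$, a $(-1)$-framed 2-handle along each of $b_i-n_i$ meridians of the $i^{\text{th}}$ unknot. Its second Betti number is $\sum_i(b_i-n_i)-1$.

\begin{thm}[{\cite{Lisca08}}]\label{thm:lisca}
Up to diffeomorphism, the minimal symplectic fillings of $(L(p,q),\st)$ are the manifolds $W_{p,q}(\n)$ with $\n\in Z_{p,q}$, and each of them is a Stein filling. The tuple obtained by end blowups alone gives $X(p,q)$. A filling with $b_2=0$ exists exactly when $(p,q)=(m^2,md-1)$ with $0<d<m$ coprime, and its first homology is $\Z/m$.
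\end{thm}

\begin{thm}[{\cite[\S1.2]{ER}, \cite{CL}}]\label{thm:vot}
Let $\xi$ be a virtually overtwisted structure on $L(p,q)$, given by a Legendrian chain, and let $W$ be a minimal symplectic filling of it. Then there is a nonempty set $S$ of components of the chain with the following properties. Every subchain left after deleting $S$ is consistent, and $W$ is diffeomorphic to a manifold obtained from $X(p,q)$ by replacing the plumbing on each of these subchains with a minimal filling of its universally tight boundary.
\end{thm}

All of these fillings are negative-definite and have $b_1=0$. In Theorem~\ref{thm:vot}, $b_2(W)$ is the sum of $|S|$ and the second Betti numbers of the inserted fillings.

\subsection{Fillings with $b_2=1$}

We now describe the attaching circles as curves on tori. This description is known; see \cite[\S1.1]{ER}, and \cite{HTU} for its counterpart in algebraic geometry.

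Let $T^2=\R^2/\Z^2$ have coordinates $(\theta_1,\theta_2)$. View $S^1\times S^2$ as $T^2\times[0,\pi]$, with the circles $\{\theta_1=\text{const}\}$ collapsed at the levels $t=0$ and $t=\pi$. We use $\sqrt t$ and $\sqrt{\pi-t}$ as radial coordinates there. The standard contact structure, which is filled by $S^1\times B^3$, is the kernel of
$$\cos t\,d\theta_1+\sin t\,d\theta_2.$$
We use the orientation that it determines. Let $w\in\Z^2$ be primitive with positive first coordinate. There is one level $t$ at which $w$ is parallel to $(\sin t,-\cos t)$. Let $C_w$ be a straight closed curve of class $w$ at this level. It is Legendrian, its contact framing is its surface framing, and we are free to translate it within its level.

\begin{defn}
For two such vectors with $\det(w,w')\ge0$, let $W(w,w')$ be the Stein manifold obtained from $S^1\times B^3$ by attaching Weinstein handles along $C_w$ and $C_{w'}$. If $w=w'$, we use two parallel curves.
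\end{defn}

Put $\tau_w(z)=z+\det(w,z)w$. Curves of class $z$ just above and just below $C_w$ differ by $\det(w,z)$ meridians of $C_w$, and the surgery makes this meridian homologous to $w$. So after the surgery, the class $z$ above $C_w$ equals the class $\tau_w(z)$ below it.

Given a zero tuple, define
$$w_0=(0,-1),\qquad w_1=(1,0),\qquad w_{i+1}=n_iw_i-w_{i-1}.$$
Each blowup inserts the sum of two consecutive vectors between them. Hence the vectors turn counterclockwise, $\det(w_i,w_{i+1})=1$, and $w_{k+1}=-w_0$. The first coordinate $m_i=\det(w_0,w_i)$ is positive for $1\le i\le k$.

In the surgery on the chain, the meridians satisfy the same recursion. The meridian of the $i^{\text{th}}$ unknot is a curve of class $w_i$ on a level torus, its $0$-framing is its surface framing, and the levels increase with $i$. Blowing down a $(-1)$-framed meridian raises $n_i$ by one, which applies $\tau_{w_i}$ to all later vectors. So the orientation agrees with the one chosen above. Therefore, if $b_2(W_{p,q}(\n))=1$, and the two handles are attached at the indices $\alpha\le\beta$, then
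$$W_{p,q}(\n)\cong W(w_\alpha,w_\beta).$$
We call
$$(r,s,\delta)=(m_\alpha,m_\beta,\det(w_\alpha,w_\beta))$$
the \textit{triple} of $\n$. The first homology of the filling is $\Z/\gcd(r,s)$, and
\begin{equation}\label{eq:relation}
\delta w_0-sw_\alpha+rw_\beta=0.
\end{equation}

\begin{lem}\label{lem:arith}
If $\n\in Z_{p,q}$ has triple $(r,s,1)$, then
\begin{equation}\label{eq:rs}
p=r^2+rs+s^2\quad\text{and}\quad qs\equiv r\pmod p,
\end{equation}
and $q^2+q+1\equiv0\pmod p$. Every pair of coprime integers $r,s\ge1$ occurs in this way. If $q^2+q+1\equiv0\pmod p$, then exactly one such pair satisfies \eqref{eq:rs}.
\end{lem}

\begin{proof}
Run the recursion with $b_i$ in place of $n_i$. Its last vector is $pw_1-(p-q)w_0$, by the definition of the $b_i$. It is also $\tau_{w_\alpha}\tau_{w_\beta}(-w_0)$, which equals $rw_\alpha+(r+s)w_\beta$ by \eqref{eq:relation}. Comparing first coordinates gives $p=r^2+rs+s^2$. Modulo $p$ we get
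$$rw_\alpha+(r+s)w_\beta\equiv qw_0=qsw_\alpha-qrw_\beta,$$
so $r\equiv qs$. As $s$ is coprime to $p$, it follows that $q^2+q+1\equiv0$.

Given coprime $r,s\ge1$, start from $(1,1)$, whose two vectors have first coordinates $1,1$. A middle blowup between two vectors with first coordinates $u,u'$ creates consecutive pairs with first coordinates $(u,u+u')$ and $(u+u',u')$. Choose one of these pairs and repeat. Following the Euclidean algorithm backwards, we reach a pair with first coordinates $(r,s)$. All entries of the tuple outside the current pair are at least $2$. Adding $1$ to the two entries of the final pair therefore gives a Hirzebruch-Jung expansion $[b_1,\dots,b_k]^-$, and the triple is $(r,s,1)$.

Finally, let $\omega=e^{2\pi i/3}$ and suppose $q^2+q+1\equiv0\pmod p$. The ideal $(p,\omega-q)$ of the principal ideal domain $\Z[\omega]$ has quotient $\Z/p$. Condition \eqref{eq:rs} says precisely that $r-s\omega$ generates this ideal. Since the quotient is cyclic and nontrivial, any generator has coprime nonzero coordinates $r,s$. The region $r,s>0$ is a sector of angle $\pi/3$, so it contains exactly one of the six generators.
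\end{proof}

\section{Constructing the Legendrian knots}\label{sec:knots}

\subsection{Knots on the trefoil fiber}

The next lemma is the source of the new examples. Its proof amounts to removing a Lagrangian disk from $W(w,w')$. The relation between such disks and contact $(+1)$-surgery is studied in \cite{CET}.

\begin{lem}\label{lem:trefoil}
Let $w=(r,u)$ and $w'=(s,u')$ satisfy $r,s\ge1$ and $\det(w,w')=1$, and let $p=r^2+rs+s^2$. Then $W(w,w')\cong\Tr_{-p}(K_{r,s})$, and its contact boundary is obtained by Legendrian surgery on a representative of $K_{r,s}$ with $\tb=1-p$.
\end{lem}

\begin{proof}
A linear shear fixing $w_0$, combined with a reparametrization of $t$, is a contactomorphism of $S^1\times S^2$. So we may assume that $0\le u/r<u'/s\le1$. The vectors are then the ones constructed in Lemma~\ref{lem:arith}, and hence $W(w,w')$ is negative-definite with boundary a lens space of order $p$.

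\medskip\noindent\textbf{Step 1: }A slit in the torus.

Choose $c$ with $u/r<c<u'/s$. Let $I\subset T^2$ be the image of the straight segment from $(0,0)$ to $(1,c)$. This is an embedded arc, and it meets the circle $\{\theta_1=0\}$ only in its endpoints $P=(0,0)$ and $Q=(0,c)$.

The straight curves of class $w$ are the level sets of $\det(w,\cdot)\colon T^2\to\R/\Z$. Since $u'/s-u/r=1/(rs)$, the image of $I$ under this function is an interval of length $rc-u<1/s\le1$. So one of these curves misses $I$. The same holds for $w'$, because $u'-sc<1/r\le1$. We place $C_w$ and $C_{w'}$ over such curves.

Let $D\subset T^2$ be a thin disk neighbourhood of $I$ that misses both curves, and let $\Sigma=T^2\setminus\operatorname{int}D$. Choose $t_0>0$ so small that the levels of $C_w$ and $C_{w'}$ lie in the interior of $J=[t_0,\pi-t_0]$.

\medskip\noindent\textbf{Step 2: }A Legendrian unknot.

The set $\{P,Q\}\times[0,\pi]$ is a closed Legendrian curve in $S^1\times S^2$, with corners at $t=0$ and $t=\pi$ unless $c=1/2$. To remove the corners, choose a smooth path $\gamma\colon[0,\pi]\to\R\times(0,1)$ such that
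\begin{itemize}
\item $\gamma'(t)$ is a multiple of $(\sin t,-\cos t)$ for all $t$;
\item $\gamma=(1,c)$ on $J$, and $\gamma=(1,1/2)$ near $0$ and $\pi$.
\end{itemize}
Such a path exists. On $[0,t_0]$, take $\gamma'=(\lambda_1g_1+\lambda_2g_2)(\sin t,-\cos t)$, where $g_1,g_2\ge0$ are bump functions of integral $1$ with disjoint supports, and solve for $\lambda_1,\lambda_2$ to get total displacement $(0,c-1/2)$. As the support of $g_1$ approaches $0$, we have $\lambda_2\to0$, and the path approaches a vertical segment inside $\R\times(0,1)$. The other end is treated in the same way.

Let $U$ be the union of $\{P\}\times[0,\pi]$ and the image of the graph of $\gamma$. It is a smooth Legendrian knot, disjoint from $C_w\cup C_{w'}$. Interpolating linearly between $\gamma$ and the constant path $(1,1/2)$ gives a Legendrian isotopy in $S^1\times S^2$, which is allowed to cross $C_w\cup C_{w'}$. It takes $U$ to a great circle through the poles of the sphere $\{\theta_1=0\}$. This sphere is convex with dividing set $\{t=\pi/2\}$, which the great circle meets twice. Hence $U$ is an unknot in $S^1\times S^2$ with $\tb=-1$.

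\medskip\noindent\textbf{Step 3: }An open book on $0$-surgery on $U$.

This step is purely smooth, so we may take $U=\{P,Q\}\times[0,\pi]$ with its corners rounded. Let $V$ be one of the solid tori $\{t\le t_0\}$ and $\{t\ge\pi-t_0\}$. Then $U\cap V$ is a chord of the meridian disk $\{\theta_1=0\}$. Let $E$ be the exterior of this chord in $V$. The circle $\partial D$ divides $\partial E$ into two once-punctured tori. One is $\Sigma$. The other is the union of a tube around the chord with the pair of pants $\Pi$ obtained from $D$ by deleting small disks around $P$ and $Q$.

The chord cuts the meridian disk into two disks, each meeting $\partial D$ in two points. Cutting along these two disks turns $E$ into a ball. It also turns $\Sigma$ into a disk, because $I$ is a spanning arc of the annulus $T^2\setminus\{\theta_1=0\}$. Therefore $E$ is a product $\Sigma\times[0,1]$ whose ends are the two punctured tori above. Consequently, the union $H_1$ of $\Sigma\times J$ with the two copies of $E$ is also a product of $\Sigma$ with an interval.

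The exterior of $U$ is $H_1\cup(\Pi\times J)$. Its boundary consists of the two tubes and of two vertical annuli in $\partial\Pi\times J$. The cores of all four annuli are meridians of $U$. Let $Y$ be the result of $0$-surgery on $U$. A meridian of $U$ is a longitude of the new solid torus. So this solid torus can be written as $A\times J$, for an annulus $A$, in such a way that $A\times\partial J$ is glued to the tubes and $\partial A\times J$ to the vertical annuli. Thus
$$Y=H_1\cup H_2,\qquad H_2=(\Pi\cup A)\times J,$$
and the gluing matches the two product structures. This is an open book decomposition of $Y$ with page $\Sigma$.

The curves $C_w$ and $C_{w'}$ lie on different pages, and their page framings are their contact framings. The core $K$ of the surgery torus also lies on a page, and its page framing is the meridian of $U$. Moving $K$ through the pages into $\Sigma\subset\partial V$ gives a non-separating curve that is null-homologous in $V$. So, by \eqref{eq:relation}, its class is
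\begin{equation}\label{eq:class}
\pm w_0=\pm(sw-rw').
\end{equation}

Since $U$ is an unknot, $Y\cong\#^2(S^1\times S^2)$. If $\varphi$ is the monodromy, then $\pi_1(Y)$ is the quotient of $\pi_1(\Sigma)$, based on the boundary, by the relations $\varphi_*(g)=g$. Both groups are free of rank two, and free groups of finite rank are Hopfian. Hence $\varphi_*$ is the identity, and $\varphi$ is isotopic to the identity relative to the boundary.

\medskip\noindent\textbf{Step 4: }The 4-manifold.

Push a disk bounded by $U$ into $S^1\times B^3$, and remove a neighbourhood of it. What remains is $\natural^2(S^1\times B^3)$, with boundary $Y$. By \cite{LP}, we can identify it with $\Sigma\times B^2$ compatibly with the open book of Step 3. The two 2-handles of $W(w,w')$ are attached along curves on pages, with framing one less than the page framing. Because $\det(w,w')=1$, these curves are isotopic in $\Sigma$ to curves meeting once. The two handles therefore cancel the 1-handles, and the result is $B^4$. The monodromy on its boundary is the product of two right-handed Dehn twists along curves meeting once. This is the open book of the right-handed trefoil, and $w,w'$ are the cores of its Hopf bands.

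Putting back the neighbourhood of the disk attaches a 2-handle along $K$ with its page framing. So $W(w,w')$ is a trace of $K$, and the page framing must be $-p=-(r^2+rs+s^2)$. By \eqref{eq:class}, $K=K_{r,s}$.

\medskip\noindent\textbf{Step 5: }The contact structure.

By \cite{EF}, $U$ is the standard Legendrian unknot in a Darboux ball of $S^1\times S^2$. Contact $(+1)$-surgery on it is smooth $0$-surgery, and it produces the standard Stein fillable structure on $Y$ \cite{DGS}. Legendrian surgery on $C_w\cup C_{w'}\subset Y$ preserves Stein fillability, and by Step 4 the result is $S^3$. The contact structure that we obtain on $S^3$ is therefore the standard one \cite{Eliashberg92}.

A Legendrian push-off of $U$ is a Legendrian knot in this $S^3$, and it is smoothly isotopic to $K$. Legendrian surgery on it cancels the contact $(+1)$-surgery on $U$ \cite{DG}. The outcome is Legendrian surgery on $C_w\cup C_{w'}\subset S^1\times S^2$, which is the contact boundary of $W(w,w')$. The surgery slope on $K$ is the meridian of $U$, that is, $-p$. Hence $\tb=1-p$.
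\end{proof}

\subsection{Torus knots}

Surgeries on negative torus knots already appear in \cite{ER}. We check that they produce every member of $\mathcal A$. If $l=1$, the chain is itself a knot, so we assume $l\ge2$.

\begin{lem}\label{lem:torus}
Suppose that $[a_2,\dots,a_l]^-=m^2/(md-1)$ with $0<d<m$ coprime, and put $n=a_1m-d$. Then $(p,q)=(mn+1,m^2)$, and:
\begin{enumerate}
\item any manifold $W$ obtained from $X(p,q)$ by replacing the plumbing on this Wahl chain with its symplectic rational ball $B$ is diffeomorphic to $\Tr_{-p}(T_{m,-n})$;
\item if $\xi$ is given by a Legendrian chain in which $U_2,\dots,U_l$ is consistent, then $\xi$ is obtained by Legendrian surgery on a representative of $T_{m,-n}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $p/q=a_1-(md-1)/m^2=(mn+1)/m^2$.

By Section~\ref{sec:lisca}, $B$ is $S^1\times B^3$ with one 2-handle, attached along a curve $C_w$ of winding number $m$. We obtain $W$ by attaching a further 2-handle along $U_1$, which is the core of a Heegaard solid torus of $\partial B$. The Heegaard torus of a lens space is unique up to isotopy \cite{Bonahon}, so we may take $U_1$ to be one of the circles $t=0$ and $t=\pi$. Its handle then cancels the 1-handle. After the cancellation, $C_w$ lies on a Heegaard torus of $S^3$, meets one of the two meridians $m$ times, and has framing one less than its surface framing. This framing is $-p=-mn-1$, so $C_w$ is $T_{m,-n}$. This proves (1).

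In (2), surgery on $U_2,\dots,U_l$ gives the contact boundary of $B$. Attaching a Weinstein handle along $U_1$ gives a Stein structure on a manifold $W$ as in (1), and it fills $\xi$. Let $\rho$ be the value of its first Chern class on a generator of $H_2(W)$. By the invariance of Gompf's 3-dimensional invariant \cite{Gompf}, the number $c_1^2+b_2$ is the same for all Stein fillings of a given contact lens space. We use this to compute $\rho$ from $X(p,q)$.

Let $v_1,\dots,v_l$ be the classes of the spheres in $X(p,q)$, with $v_i\cdot v_{i+1}=1$. Comparing the Wahl plumbing with $B$ shows that the span of $v_2,\dots,v_l$ contributes $-(l-1)$ to $c_1^2$. Its orthogonal complement is spanned over $\Q$ by a class $v=v_1+\sum_{i\ge2}z_iv_i$, where $z_2=(md-1)/m^2$ and $z_l=1/m^2$. We have $v\cdot v=-p/m^2$. Adding the equations $v\cdot v_i=0$ for $i\ge2$ gives
$$\sum_{i\ge2}z_i(a_i-2)=1-z_2-z_l=1-d/m.$$
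By consistency, $\rot(U_i)=\pm(a_i-2)$ with the same sign for all $i\ge2$. It follows that
$$|\rho|=m\,|\langle c_1,v\rangle|=|m\rot(U_1)\pm(m-d)|=|n-m-2mj|$$
for some $0\le j\le a_1-2$.

By Etnyre-Honda \cite{EH}, the knot $T_{m,-n}$ has Legendrian representatives with $\tb=-mn$ and $\rot=\pm(n-m-2mj)$ for every integer $0\le j<(n-m)/m$. This range is exactly $0\le j\le a_1-2$. One of these representatives therefore gives a Stein structure on $W$ with the same Chern class as ours. As $W$ is simply connected, the two $\mathrm{spin}^c$ structures agree. Tight structures on a lens space with the same $\mathrm{spin}^c$ structure are isotopic \cite{Giroux,Honda}, which proves (2).
\end{proof}

Note that every pair of coprime integers $2\le m<n$ occurs in Lemma~\ref{lem:torus}, with $a_1=\lceil n/m\rceil$.

\section{Dual embedding and changemakers}\label{sec:dual}

Given a filling $W$ of $L(p,q)$, we can form a closed negative-definite manifold
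$$Z=W\cup X(p,p-q).$$
In this section we reverse the sign of all intersection forms, and work modulo torsion. By Donaldson's theorem \cite{Donaldson}, $H_2(Z)$ has an orthonormal basis.

\begin{defn}
A vector $\sigma\in\Z^N$ is a \textit{changemaker} if every integer between $0$ and $\sum_i|\sigma_i|$ is the sum of some of the numbers $|\sigma_1|,\dots,|\sigma_N|$.
\end{defn}

\begin{thm}[{Greene \cite[\S3]{Greene15}, \cite{Greene13}}]\label{thm:greene}
Suppose that $W=\Tr_{-p}(K)$ has boundary $L(p,q)$, and form $Z$ using any orientation-reversing identification of the boundaries. Then the image $\sigma\in H_2(Z)$ of a generator of $H_2(W)$ is a changemaker with respect to an orthonormal basis.
\end{thm}

Since $H_2(Z,W)\cong H^2(X(p,p-q))$ is torsion-free, $\sigma$ is primitive. So it generates the orthogonal complement of the spheres of $X(p,p-q)$, and $\sigma\cdot\sigma=p$.

\subsection{The embedding of a Lisca filling}

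We use the description of zero tuples by triangulations \cite{Stevens}, together with their signed incidence matrices, as in \cite{NPP}. A zero tuple of length $k$ determines a triangulation of a polygon with vertices $0,\dots,k$. Start with the edge joining $0$ and $1$. For a middle blowup, glue a triangle to the side joining the two affected vertices. For an end blowup, glue a triangle to the side joining the last vertex and $0$. By induction, every triangle $\Delta=\{i<j<h\}$ satisfies
$$w_j=w_i+w_h,\qquad\det(w_i,w_j)=\det(w_j,w_h)=\det(w_i,w_h)=1.$$

Let $\Lambda$ be the lattice with an orthonormal basis $\{e_\Delta\}$ indexed by the triangles. Define a map $\partial$ from $\Lambda$ to the free abelian group on the vertices by
$$\partial e_\Delta=[i]-[j]+[h].$$
Modulo the image of $\partial$, every vertex is an integer combination of $[0]$ and $[1]$. Hence this image is the group of all integer relations among $w_0,\dots,w_k$. For $1\le i\le k$, define $x_i\in\Lambda$ by letting $x_i\cdot y$ be the coefficient of $[i]$ in $\partial y$.

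\begin{lem}\label{lem:embedding}
For $W=W_{p,q}(\n)$, the gluing can be chosen so that $H_2(Z)$ has an orthonormal basis consisting of the $e_\Delta$ and of vectors $f_{i,j}$ with $1\le j\le b_i-n_i$, and the $i^{\text{th}}$ sphere of $X(p,p-q)$ has class $x_i+\sum_jf_{i,j}$.
\end{lem}

\begin{proof}
Turn $W$ upside down. The dual of each 2-handle is attached along a $0$-framed meridian of its attaching circle. Blow down the $(-1)$-framed attaching circles, and reverse the orientation of the diagram. We find that $Z$ is obtained from $X(p,p-q)$ by attaching $(-1)$-framed 2-handles along $b_i-n_i$ meridians of the $i^{\text{th}}$ unknot, followed by a 3-handle and a 4-handle.

These 2-handles give the classes $f_{i,j}$. Blowing them down leaves the linear plumbing with weights $-n_i$, and the 3-handle kills the radical of its intersection form. It remains to show that the quotient by the radical is $\Lambda$, with the spheres mapping to the $x_i$. That is, we need the $x_i$ to span $\Lambda$ and to satisfy
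$$x_i\cdot x_i=n_i,\qquad x_i\cdot x_{i+1}=-1,\qquad x_i\cdot x_j=0\ \text{ for }|i-j|>1.$$
This follows by induction. Let $e$ be the basis vector of the new triangle. A middle blowup replaces $x_i,x_{i+1}$ with $x_i+e,\,-e,\,x_{i+1}+e$, and an end blowup replaces $x_k$ with $x_k-e,\,e$.
\end{proof}

\begin{lem}\label{lem:triple}
Suppose that $W_{p,q}(\n)$ is diffeomorphic to the trace of a knot, and let $(r,s,\delta)$ be the triple of $\n$. Then one of $r,s,\delta$ equals $1$.
\end{lem}

\begin{proof}
Assume that none of them equals $1$. A trace is simply connected, so $\gcd(r,s)=1$. In particular $r\ne s$, so $\alpha<\beta$ and $r,s,\delta\ge2$. By \eqref{eq:relation}, there is a vector $y=\sum y_\Delta e_\Delta$ with
$$\partial y=\delta[0]-s[\alpha]+r[\beta].$$
The vector $y+sf_{\alpha,1}-rf_{\beta,1}$ is primitive, and by Lemma~\ref{lem:embedding} it is orthogonal to all spheres of $X(p,p-q)$. So it equals $\pm\sigma$. By Theorem~\ref{thm:greene}, both $1$ and $2$ are sums of absolute values of some of its coordinates.

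Fix a triangle $\Delta$. Its vertices divide the boundary of the polygon into three closed arcs, and every other triangle has all its vertices on one of these arcs. We call $\Delta$ \textit{central} if no arc contains two of the vertices $0,\alpha,\beta$.

Suppose that $\Delta$ is not central, and choose an arc containing two of $0,\alpha,\beta$. Define a function $g$ on the vertices as follows. It is $0$ at the endpoints of the chosen arc and $1$ at the third vertex of $\Delta$. On each of the three arcs, $g(i)$ is the linear function of $w_i$ with the prescribed values at the endpoints. The vectors at the endpoints of an arc form a basis of $\Z^2$, so $g$ is well defined and integer valued. By construction, $g(\partial e_\Delta)=\pm1$, and $g(\partial e_{\Delta'})=0$ for $\Delta'\ne\Delta$. Hence
$$\pm y_\Delta=g(\partial y)=\delta g(0)-sg(\alpha)+rg(\beta).$$
Since $g$ vanishes on the chosen arc, two of these terms are zero. So $y_\Delta$ is a multiple of $r$, $s$ or $\delta$.

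\medskip\noindent\textbf{Case 1: }No triangle is central.

Then every coordinate of $\sigma$ is a multiple of $r$, $s$ or $\delta$. No coordinate equals $\pm1$, which is a contradiction.

\medskip\noindent\textbf{Case 2: }Some triangle $\Delta=\{i<j<h\}$ is central.

For any other triangle $\Delta'$, two of the arcs of $\Delta$ lie in a single arc of $\Delta'$. So $\Delta$ is the only central triangle. Each of $0,\alpha,\beta$ lies in the interior of a different arc of $\Delta$, which means that $0<i<\alpha<j<\beta<h$. Therefore
$$w_\alpha=\lambda w_i+\mu w_j,\qquad w_\beta=\lambda'w_j+\mu'w_h$$
for some integers $\lambda,\mu,\lambda',\mu'\ge1$. As $m_j=m_i+m_h\ge2$, we get
$$r\ge m_i+m_j\ge3,\qquad s\ge m_j+m_h\ge3,\qquad\delta=\lambda\lambda'+\lambda\mu'+\mu\mu'\ge3.$$
So every nonzero coordinate of $\sigma$ other than $y_\Delta$ has absolute value at least $3$. The integers $1$ and $2$ cannot both be obtained as sums, which is again a contradiction.
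\end{proof}

\subsection{Two rational blowdowns}

The virtually overtwisted case needs one more obstruction.

\begin{lem}\label{lem:two}
Suppose that deleting one component from the chain of $L(p,q)$ leaves two nonempty Wahl chains. Let $W$ be obtained from $X(p,q)$ by replacing the plumbings on these chains with their symplectic rational balls. Then $W$ is not diffeomorphic to the trace of a knot.
\end{lem}

\begin{proof}
Suppose that it is. Let the two rational balls have first homology $\Z/m$ and $\Z/m'$, where $m,m'\ge2$. The manifold $W$ is obtained from their boundary sum by attaching one 2-handle, and $H_1(W)=0$. Hence $\gcd(m,m')=1$.

Apply Lemma~\ref{lem:embedding} to $L(p,p-q)$ and the zero tuple obtained by end blowups alone. This gives a closed manifold $Z_0=X(p,p-q)\cup X(p,q)$. The triangles are $\{0,i,i+1\}$, so non-adjacent spheres of $X(p,q)$ involve disjoint sets of basis vectors. Also, each sphere has coefficient $\pm1$ on a basis vector that no earlier sphere involves. So the two Wahl chains span primitive sublattices of two disjoint coordinate sublattices of $H_2(Z_0)$. Their common orthogonal complement is therefore an orthogonal sum
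$$M\oplus M_0\oplus M',\qquad\det M=m^2,\quad\det M_0=1,\quad\det M'=m'^2.$$

Every class in this complement is represented away from the two Wahl plumbings. Replacing the plumbings with rational balls turns $Z_0$ into $Z=W\cup X(p,p-q)$. So $H_2(Z)$ is a unimodular lattice containing $M\oplus M_0\oplus M'$ with finite index. Since $m$ and $m'$ are coprime, it splits as
$$H_2(Z)=\overline M\oplus M_0\oplus\overline M{}',$$
where $\overline M$ has index $m$ in the dual lattice of $M$, and $\overline M{}'$ has index $m'$ in the dual lattice of $M'$.

Let $v$ be the orthogonal projection of the deleted sphere of $X(p,q)$ to $(M\oplus M_0\oplus M')\otimes\Q$. It lies in the dual of $M\oplus M_0\oplus M'$, and it is orthogonal to the spheres of $X(p,p-q)$. Comparing the determinant of $X(p,q)$ with those of the two Wahl chains gives $v\cdot v=p/(mm')^2$. Hence $\sigma=\pm mm'v$, and so
$$\sigma\in m'\overline M\oplus mm'M_0\oplus m\overline M{}'.$$
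A vector of norm one lies in one of the three orthogonal summands of $H_2(Z)$. So every coordinate of $\sigma$ is divisible by $m$ or $m'$. This contradicts Theorem~\ref{thm:greene}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first combine the obstructions into a single statement.

\begin{lem}\label{lem:necessary}
Suppose that $W=\Tr_N(K)$ is a symplectic filling of $(L(p,q),\xi)$. Then $N=-p$, the contact manifold belongs to $\mathcal A\cup\mathcal B$, and $W\cong\Tr_{-p}(K_0)$ for a pair $(K_0,p)$ listed in Theorem~\ref{thm:traces}.
\end{lem}

\begin{proof}
The structure $\xi$ is fillable, hence tight. Since $|N|=p\ge2$, the filling is minimal. It is negative-definite, so $N=-p$.

\medskip\noindent\textbf{Case 1: }$\xi$ is universally tight.

By Theorem~\ref{thm:lisca}, $W\cong W(w_\alpha,w_\beta)$ for some $\n\in Z_{p,q}$. By Lemma~\ref{lem:triple}, the triple $(r,s,\delta)$ contains a $1$. If $\delta=1$, then $(L(p,q),\xi)\in\mathcal B$ by Lemma~\ref{lem:arith}, and $W\cong\Tr_{-p}(K_{r,s})$ by Lemma~\ref{lem:trefoil}.

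Otherwise, one of the two attaching circles has winding number $1$. In the complement of the other, it is isotopic to one of the circles $t=0$ and $t=\pi$, so its handle cancels the 1-handle. The other attaching circle becomes a curve on a Heegaard torus of $S^3$, with framing $-p$ and surface framing $1-p<0$. It is thus an unknot, or a torus knot $T_{m,-n}$ with $2\le m<n$ and $p=mn+1$. In the first case the chain of $\partial W$ has one component. In the second case, by Lemma~\ref{lem:torus}, it consists of one component followed by a Wahl chain. The chain for $\xi$ is consistent, so $(L(p,q),\xi)\in\mathcal A$.

\medskip\noindent\textbf{Case 2: }$\xi$ is virtually overtwisted.

Apply Theorem~\ref{thm:vot}. Since $b_2(W)=1$, the set $S$ has one element, and all inserted fillings are rational balls. So each of the two subchains left after deleting $S$ is empty or a consistent Wahl chain. By Lemma~\ref{lem:two}, at least one of them is empty. Reversing the chain if needed, we see that $(L(p,q),\xi)\in\mathcal A$. If both are empty, then $W$ is a trace of the unknot. Otherwise $W\cong\Tr_{-p}(T_{m,-n})$ by Lemma~\ref{lem:torus}.
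\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The trace of a Legendrian surgery is a Stein filling, so \ref{it:leg} implies \ref{it:trace}. By Lemma~\ref{lem:necessary}, \ref{it:trace} implies \ref{it:list}. Members of $\mathcal A$ satisfy \ref{it:leg}, by definition if $l=1$ and by Lemma~\ref{lem:torus} otherwise.

Now suppose that $q^2+q+1\equiv0\pmod p$. By Lemma~\ref{lem:arith}, some $\n\in Z_{p,q}$ has a triple $(r,s,1)$. By Lemma~\ref{lem:trefoil}, Legendrian surgery on a representative of $K_{r,s}$ produces a contact structure $\eta$ on $L(p,q)$. If $\eta$ is universally tight, we are done. If not, then $(L(p,q),\eta)\in\mathcal A$ by Lemma~\ref{lem:necessary}. Making its chain consistent shows that $(L(p,q),\st)\in\mathcal A$ as well, so \ref{it:leg} holds in either case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traces}]
The diffeomorphism $\Tr_{-p}(K)\cong\Tr_{-p}(K_0)$ is provided by Lemma~\ref{lem:necessary}. The usual labelling of the $\mathrm{spin}^c$ structures on a surgery by $\Z/p$ is defined, up to sign, by the trace. So the two surgeries have the same labelled correction terms. For a knot with a lens space surgery, these determine the Alexander polynomial, and together with the sign of the surgery this determines the knot Floer homology \cite{OS03,OS05}.

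The surgery dual of a knot represents the boundary of a generator of $H_2(W,\partial W)$, where $W$ is the trace. So the diffeomorphism makes the duals of $K$ and $K_0$ homologous, for suitable orientations. The knot $K_0$ is doubly primitive with surface slope $-p$ \cite{Berge}. If $K$ is as well, then both duals are simple knots \cite{Berge}. There is only one simple knot in each homology class, so the exteriors of $K$ and $K_0$ are diffeomorphic. Hence the knots are isotopic \cite{GL}.

The Legendrian representatives with $\tb=1-p$ are given by stabilized unknots in case (a), by \cite{EH} in case (b), and by Lemma~\ref{lem:trefoil} in case (c).
\end{proof}

It remains to compare our list with the conjectured one.

\begin{proof}[Proof of Corollary~\ref{cor:counter}]
We have $(L(p,q),\st)\in\mathcal B$, so the first claim follows from Theorem~\ref{thm:main}. Replacing $q$ by its inverse modulo $p$ exchanges $r$ and $s$ in \eqref{eq:rs}. So, by Lemma~\ref{lem:arith}, the oriented lens space determines the unordered pair $\{r,s\}$.

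The lens space $L(3n^2+3n+1,3n+1)$ has the pair $\{n,n+1\}$, because $(3n+1)(n+1)\equiv n$. This is excluded by $s\ge r+2$.

The remaining lens spaces on the list of Etnyre and Roy are $L(mn+1,m^2)$ with $1\le m\le n$ coprime, where $m=1$ accounts for the unknots. The inverse of $m^2$ modulo $mn+1$ is $n^2$. So if such a lens space satisfies $q^2+q+1\equiv0\pmod p$, then
$$m^2+n^2+1=j(mn+1)$$
for some integer $j\ge2$. Put $n'=jm-n$. The pair $(n',m)$ is coprime and satisfies the same equation. The equation forces $mn'+1>0$, so $n'\ge0$. Also $nn'=m^2+1-j<m^2$, so $n'<m$. Repeating this step, we arrive at the pair $(0,1)$, which shows that $j=2$. Hence $n=m+1$, and the lens space is $L(m^2+m+1,m^2)$. Its pair is $\{1,m\}$, because $m^3\equiv1$. This is excluded by $r\ge2$.

Thus $L(p,q)$ is not on the conjectured list of lens spaces, and consequently the trace of our surgery is not on the conjectured list of traces.
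\end{proof}

\end{document}
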